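# White-noise Ray–Knight theorems for continuous semimartingales and for singular local-time drifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aïdékon, Hu and Shi showed that the local times of perturbed reflecting Brownian motion, taken at inverse local times and hitting times, solve stochastic equations driven by one explicit white noise. We extend this in two ways. First, we prove a pathwise white-noise identity for every continuous semimartingale, valid at all times simultaneously. Second, we solve the equation $X_t=B_t+\int b(L(t,x),x)\,dx$, where $L$ is the local time of $X$ and $b(\ell,x)$ is only of locally bounded variation in $\ell$ and measurable in $x$. Under a boundary condition at $\ell=0$, a solution exists, is unique in law and is a function of its white noise. Its local times are given by strong solutions of the corresponding Ray–Knight equations.

## 1. Introduction

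Let $X=M+V$ be a continuous semimartingale, with local martingale part $M$, finite variation part $V$, and $M_0=V_0=0$. Let $L(t,x)$ be its local time, continuous in $t$ and càdlàg in $x$. Put $\tau_a^r=\inf\{t:L(t,r)>a\}$.

### 1.1 Known results

For $\mu>0$, the $\mu$-process solves $X_t=B_t+(1-1/\mu)\inf_{s\le t}X_s$. Aïdékon, Hu and Shi [AHS1, Theorem 1.2] proved that its local time profiles, at the times $\tau^0_a$ and at hitting times of negative levels, solve Dawson–Li equations [DL] driven by the white noise $g\mapsto\int_0^\infty g(L(t,X_t),X_t)\,dB_t$. In [AHS2] they recover the process from these profiles.

Analogous representations have since been proved for skew Brownian flows [AWY], Lévy forests [LLZ] and Bass–Burdzy flows [Wg]. Yu [Y1] studies white-noise flows with continuous drift satisfying an Osgood condition. The polynomially self-repelling motion is built from, and characterized by, its Ray–Knight flow [Y2, KMMP].

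For Brownian motion driven by its own local time, Ray–Knight theorems are known in two classes:

* Brownian motion perturbed at its extrema [CPY, PeW, CD, Da].
* Brownian motion with drift $g(L(t,X_t),X_t)\,dt$, where $g$ is a locally bounded function [NRW, RS, PaW, BP]; see [LPW] for a Lévy version. Here Girsanov's theorem applies locally.

### 1.2 An identity for all semimartingales and all times

Let $\mathbb H=[0,\infty)\times\mathbb R$ and $K_t=\{(\ell,x)\in\mathbb H:\ell<L(t,x)\}$. Let $W'$ be a white noise on $\mathbb H$ independent of the underlying filtration $(\mathcal F_t)$. For $g\in L^2(\mathbb H)$ set
$$W_t(g)=\int_0^t g(L(s,X_s),X_s)\,dM_s,\qquad W(g)=W_\infty(g)+W'(g\mathbf 1_{K_\infty^c}).\tag{1.1}$$
Then $W$ is a white noise (Lemma 3). For the $\mu$-process it is the noise of [AHS1].

For a locally bounded $f\ge0$, let $f^{(n)}(z)$ be the supremum of $f$ over the interval $(j2^{-n},(j+1)2^{-n}]$ containing $z$. Define the *upper sums* and the *upper integral* by
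$$U_n(f;x,y)=W\big(\{(\ell,z):x<z\le y,\ \ell\le f^{(n)}(z)\}\big),\qquad \overline{\int_x^y}W([0,f(z)],dz)=\lim_n U_n(f;x,y).$$
Each $U_n$ is a finite sum of rectangular increments of the continuous Brownian sheet of $W$. The definition is therefore pathwise and needs no adaptedness.

**Theorem 1.** *Let $X$ be any continuous semimartingale with $X_0=0$. Almost surely, for all $t\ge0$ and all $x<y$, the upper integral of $L(t,\cdot)$ exists and*
$$L(t,y)-L(t,x)=2\overline{\int_x^y}W([0,L(t,z)],dz)+2\int_0^t\mathbf 1_{\{x<X_s\le y\}}dV_s+2\int_x^y(\mathbf 1_{z<0}-\mathbf 1_{z<X_t})\,dz.\tag{1.2}$$
*For each $\gamma<1/4$, the upper sums converge at rate $O(2^{-\gamma n})$, uniformly in $x,y$ and locally uniformly in $t$.*

In [AHS1], simultaneous validity in the parameters is obtained by choosing versions of stochastic integrals. Here one pathwise integral serves for all times, including random times that are not stopping times.

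### 1.3 Closed equations

To determine the law of the local times, (1.2) must become a closed equation. This leads to
$$X_t=B_t+\int_{\mathbb R}b(L(t,x),x)\,dx.\tag{1.3}$$
We take $b$ Borel, with $b(\ell,x)=\nu_x([0,\ell))$ for signed Radon measures $\nu_x$ on $[0,\infty)$. Equivalently, $b(\cdot,x)$ is left-continuous, of locally bounded variation, and zero at $0$. We assume that for every $k$,
$$\sup_{|x|\le k}|\nu_x|([0,k])<\infty,\qquad\limsup_{\ell\downarrow0}\ \sup_{|x|\le k}\ \operatorname{sgn}(x)\,b(\ell,x)<1.\tag{H}$$

There is no growth condition, so explosion is allowed. Put
$$\sigma_k=\inf\{t:\ t\vee|X_t|\vee\sup_xL(t,x)\ge k\},\qquad\zeta=\lim_k\sigma_k.$$
A *solution* of (1.3) is a continuous adapted process on $[0,\zeta)$ such that each stopped process $X^{\sigma_k}$ is a semimartingale with quadratic variation $t\wedge\sigma_k$ and with finite variation part given by the integral in (1.3). Its noise is defined by (1.1), with $\zeta$ in place of $\infty$.

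The associated Ray–Knight equations are
$$Y_y=a+2\int_r^yW([0,Y_z],dz)+2\int_r^y\big(\mathbf 1_{z<0}+b(Y_z,z)\big)dz,\qquad y\ge r,\tag{1.4}$$
$$Y_y=a-2\int_y^rW([0,Y_z],dz)+2\int_y^r\big(\mathbf 1_{z>0}-b(Y_z,z)\big)dz,\qquad y\le r.\tag{1.5}$$
The stochastic integrals are Walsh integrals [Wa], taken in the direction away from $r$.

**Theorem 2.** *Assume* (H).

**(a)** *Equation (1.3) has a solution, and it is unique in law. There is a measurable map $\Phi_b$ such that every solution satisfies $X=\Phi_b(W)$ a.s.*

**(b)** *For $r\ge0$ and $a\ge0$, equation (1.4) with absorption at $0$ has a pathwise unique strong solution $Y^{r,a}$, up to possible explosion. Almost surely on $\{\tau^r_a<\zeta\}$, we have $L(\tau_a^r,y)=Y_y^{r,a}$ for all $y\ge r$. The same holds for $y\le r\le0$ with (1.5).*

**(c)** *Suppose that $\tau_a^r<\zeta$ a.s. for each $r,a$. Then for every $r\in\mathbb R$ and $a\ge0$, the variable $L(\tau_a^r,y)$ is a function of the noise between levels $r$ and $y$. The profile $L(\tau_a^r,\cdot)$ solves (1.4) and (1.5), and the Walsh integrals equal the upper integrals.*

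**(d)** *Conversely, let $X$ be a continuous semimartingale with $X_0=0$ and $\langle X\rangle_t=t$. Suppose that $L(\tau_a^r,\cdot)$ satisfies (1.4) and (1.5), with upper integrals, whenever $r,a$ are rational and $\tau_a^r<\infty$. Then $X$ solves (1.3).*

**Examples.**

1. The choice $b=(\alpha_1\mathbf 1_{x>0}-\alpha_2\mathbf 1_{x<0})\mathbf 1_{\ell>0}$ gives $X=B+\alpha_1\sup X+\alpha_2\inf X$, and (H) is the usual necessary condition $\alpha_1,\alpha_2<1$. The case $\alpha_1=0$, $\alpha_2=1-1/\mu$ recovers [AHS1, Theorem 1.2]; see Section 6.
2. The choice $b=\int_0^\ell g(s,x)\,ds$ gives the local-time drifts of [NRW, RS].
3. The choice $b=c\mathbf 1_{\ell>1}$, for any $c\neq0$, gives
$$X_t=B_t+c\,\mathrm{Leb}\{x:L(t,x)>1\}.$$
The drift has variation at most $|c|t$, so there is no explosion. It is carried by the Lebesgue-null set $\{t:L(t,X_t)=1\}$, and it does not act at new extrema. This process belongs to neither known class and cannot be obtained from them by Girsanov's theorem.

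Theorem 2 thus unifies the two known classes and goes beyond them: $\partial_\ell b$ may have atoms at any heights, singular continuous parts, and merely measurable dependence on $x$. To my knowledge, even existence and uniqueness are new in Example 3. I do not claim pathwise uniqueness with respect to $B$, nor results on the other models of [LLZ, Wg, Y2].

**Method.** The proof in [AHS1] starts from the independence of the excursions above and below a level, deduced from the pathwise uniqueness results of [CD, Da]. That input is not available for (1.3). We instead compare the possibly anticipating profile $L(T,\cdot)$ directly with the strong solution of (1.4).

The comparison borrows the idea of local sets from [SS], and the use of maximal functions for rough drifts from [CJ]. Recovering a path from its local times follows [TW, AHS2]. Standard facts of stochastic calculus are in [RY].

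**Notation.** An interval $J$ also denotes the strip $[0,\infty)\times J$, and $|\cdot|$ applied to a set denotes Lebesgue measure. We write $N_t(J)=\int_0^t\mathbf 1_J(X_s)\,dM_s$, and use the jointly continuous version of $N(t,y)=N_t((-\infty,y])$. Constants $C$ may change from line to line.

## 2. The noise, and proof of Theorem 1

Put $\mathcal E(g)=\exp(W(g)-\frac12\|g\|^2)$.

**Lemma 3.** *For every stopping time $T$,*
$$E[\mathcal E(g)\mid\mathcal F_T]=\exp\big(W_T(g)-\tfrac12\|g\mathbf 1_{K_T}\|^2\big).$$
*Hence $W$ is a white noise on $\mathbb H$. Conditionally on $\mathcal F_T$, the field $W-W_T$ is a white noise on $K_T^c$.*

*Proof.* The occupation formula gives
$$\langle W_\cdot(g)\rangle_t=\int dx\int_0^tg^2(L(s,x),x)\,d_sL(s,x)=\|g\mathbf 1_{K_t}\|^2\le\|g\|^2.$$
So the right side of the claimed identity is a uniformly integrable martingale, evaluated at $T$. At the terminal time the identity follows by integrating out $W'$. Optional stopping gives it for every $T$. The last two assertions follow by reading it as a conditional Laplace transform. ∎

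In particular, for a deterministic set $A$ of finite area, $W(A)=W_T(A)$ on $\{A\subset K_T\}$. Also $W_T(A)=0$ on $\{|A\cap K_T|=0\}$.

Tanaka's formula reads
$$L(t,y)=2N(t,y)+2\int_0^t\mathbf 1_{X_s\le y}\,dV_s+2(y-X_t)^+-2y^+.\tag{2.1}$$
Suppose time is parametrized so that $d\langle M\rangle_u+|dV_u|\le du$. Then (2.1) and the Burkholder–Davis–Gundy (BDG) inequality give $\sup_y\|L(k,y)\|_p\le C_{p,k}$. Since $\langle N(J)\rangle_u=\int_JL(u,z)\,dz$, a second use of BDG gives
$$\|N(u,y)-N(u',y')\|_p\le C_{p,k}(|u-u'|+|y-y'|)^{1/2},\qquad u,u'\le k,\ p\ge2.\tag{2.2}$$
The constants depend only on $p$ and $k$.

**Proof of Theorem 1.** By (2.1), it suffices to show that $U_n(L(t,\cdot);-\infty,y)\to N(t,y)$ at the stated rate.

Fix $k$. For $u\le k$, let $T_u$ be the first time at which either $t+\langle M\rangle_t+\int_0^t|dV|$ reaches $u$ or $|X_t|$ reaches $k$. By (2.2), $N(T_u,y)$ is Hölder in $(u,y)$ with every exponent below $1/2$.

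By (2.1), $L(T_u,y)$ has the same regularity in $u$, uniformly in $y$. As a function of $y$, it is supported in $[-k,k]$ and is the sum of such a Hölder function and a function of variation at most $4k$. Fix $\kappa\in(2\gamma,1/2)$. It follows that a.s., for all large $n$ and all $u\le k$,
$$v_n(u):=\int\big(L(T_u,\cdot)^{(n)}(z)-L(T_u,z)\big)dz\le2^{-\kappa n}.$$

For deterministic $c$ and $J$, we have $W_{T_u}([0,c]\times J)=N_{T_u}(J)$ on $\{c\ge\sup_JL(T_u,\cdot)\}$. Approximate the heights of the upper sum from above by rationals and apply Lemma 3. This shows that, given $\mathcal F_{T_u}$, the error
$$e_n(u,y)=U_n(L(T_u,\cdot);-\infty,y)-N(T_u,y)$$
is a continuous centred Gaussian process in $y$, with independent increments and total variance $v_n(u)$. Therefore
$$P\Big(\sup_y|e_n(u,y)|>2^{-\gamma n},\ v_n(u)\le2^{-\kappa n}\Big)\le2\exp\big(-\tfrac12 2^{(\kappa-2\gamma)n}\big).$$
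By Borel–Cantelli, for all large $n$ we have $\sup_y|e_n(u,y)|\le2^{-\gamma n}$ at every $u\in2^{-18n}\mathbb Z\cap[0,k]$.

Between consecutive grid points, $N$ and the heights change by $O(2^{-6n})$. The Brownian sheet is locally $1/3$-Hölder, so each of the $O(2^n)$ terms of $U_n$ changes by $O(2^{-2n})$. Thus $e_n$ changes by $O(2^{-n})$. Letting $k\to\infty$ completes the proof. ∎

The proof is local, so it also applies to solutions of (1.3) on $[0,\zeta)$.

## 3. Existence for truncated drifts

In Sections 3–5 we assume that, for some $C<\infty$, $\varepsilon_0>0$ and $\alpha\in[0,1)$:

**(H₀)** The measures $\nu_x$ are supported in $[0,C]$, have total variation at most $C$, and vanish for $|x|>C$. Moreover $\operatorname{sgn}(x)b(\ell,x)\le\alpha$ for $\ell\le\varepsilon_0$.

Under (H), each truncation $b_k(\ell,x)=b(\ell\wedge k,x)\mathbf 1_{|x|\le k}$ satisfies (H₀). The reflection $X\mapsto-X$ preserves (H₀) and exchanges (1.4) and (1.5).

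Since $\ell<L(t,z)$ is equivalent to $\tau_\ell^z<t$, equation (1.3) says that $dV$ is the image of $\nu_z(d\ell)\,dz$ under $(\ell,z)\mapsto\tau_\ell^z$. At time $\tau^z_\ell$ the process is at $z$. Hence $\int_0^t\mathbf 1_J(X_s)\,dV_s=\int_Jb(L(t,z),z)\,dz$. So a solution has jointly continuous local times, and
$$L(t,y)-L(t,x)=2N_t((x,y])+2\int_x^y\big(b(L(t,z),z)+\mathbf 1_{z<0}-\mathbf 1_{z<X_t}\big)dz.\tag{3.1}$$

The next lemma prevents a level from being crossed without accumulating local time. Write $f_t^*=\sup_{s\le t}f_s$.

**Lemma 4.** *Let $\chi\ge0$ be continuous, let $N$ be a continuous local martingale with $N_0=0$, and let $\alpha\in[0,1)$. Almost surely, if $\chi_t\le N_t+\alpha\chi_t^*$ on an interval $[0,\rho]$, then $\chi=0$ on that interval.*

*Proof.* The inequality gives $(1-\alpha)\chi^*\le N^*$, and hence $N\ge-\frac{\alpha}{1-\alpha}N^*$ on $[0,\rho]$. By scaling and Blumenthal's zero–one law, Brownian motion violates this last inequality at arbitrarily small times. The Dambis–Dubins–Schwarz theorem gives $\langle N\rangle_\rho=0$. So $N$, and then $\chi$, vanishes on $[0,\rho]$. ∎

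**Proposition 5.** *Under* (H₀), *equation (1.3) has a solution with $\zeta=\infty$ and $\tau_a^r<\infty$ a.s. for each $r,a$.*

*Proof.* **Approximation.** Let $b^n(\ell,x)=n\int_{\ell-1/n}^\ell b(s^+,x)\,ds$. Then $b^n(0,x)=0$, and $\operatorname{sgn}(x)b^n(\ell,x)\le\alpha$ for $\ell\le\varepsilon_0$. The derivative $g^n=\partial_\ell b^n$ is bounded and compactly supported, with $\|g^n\|_{L^1}\le2C^2$.

Girsanov's theorem provides a Brownian motion with drift
$$V^n_t=\int_0^tg^n(L^n(s,X^n_s),X^n_s)\,ds=\int b^n(L^n(t,x),x)\,dx.$$
Write it as $X^n=M^n+V^n$. The total variation of $V^n$ is at most $2C^2$.

**Compactness.** Reparametrize time so that $d\langle M^n\rangle_u+|dV^n_u|=du$. The functions
$$F^n(u,x)=\int_0^u\mathbf 1_{X_s^n>x}\,dV_s^n=\int_x^\infty b^n(L^n(u,z),z)\,dz$$
are uniformly Lipschitz in both variables. By (2.1) and (2.2), the sequence $(M^n,\langle M^n\rangle,V^n,N^n,F^n,L^n)$ is tight for locally uniform convergence. Pass to an a.s. convergent subsequence by Skorokhod's representation, and denote limits by dropping $n$.

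All moments are bounded locally uniformly, so the martingale identities pass to the limit. In the filtration generated by the limits, $M$ and $N(\cdot,x)$ are continuous martingales, with
$$\langle M\rangle=\lim_n\langle M^n\rangle,\qquad\langle N(\cdot,y)-N(\cdot,x)\rangle_u=\int_x^yL(u,z)\,dz.$$
The occupation formula also passes to the limit, so $L$ is the local time of $X=M+V$. Finally,
$$(X_u-x)^+-(-x)^+=M_u-N(u,x)+F(u,x)+\tfrac12L(u,x).\tag{3.2}$$

Fix $u$. To identify $V_u$ we prove two claims.

**Claim 1.** *Almost surely, $L(u,x)>0$ for a.e. $x$ in the range of $X$ on $[0,u]$.*

Fix $x>0$ and put $\chi=(X-x)^+$. As long as $\sup_{z\ge x}L(s,z)<\varepsilon_0$, the bound on $b^n$ gives $F(s,x)\le\alpha\chi_s^*$. Let $\rho$ be the minimum of $u$ and the first time this supremum reaches $\varepsilon_0/2$.

On $\{L(u,x)=0\}$, (3.2) and Lemma 4 give $\chi=0$ on $[0,\rho]$. Then no local time has accumulated above $x$, so $\rho=u$ and $X^*_u\le x$. Symmetry and Fubini's theorem prove the claim.

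**Claim 2.** *For every Borel $c:\mathbb R\to(0,\infty)$, the set $\Sigma=\{x:L(u,x)=c(x)\}$ is a.s. Lebesgue-null.*

Fix $x$. By (3.2) and the Dambis–Dubins–Schwarz theorem, there are Brownian motions $\beta^h$ such that
$$L(u,x+h)-L(u,x)=2\sqrt h\;\beta^h\Big(h^{-1}\int_x^{x+h}L(u,z)\,dz\Big)+O(h).$$
On $\{x\in\Sigma\}$, the argument of $\beta^h$ tends to $c(x)$ as $h\downarrow0$. So on $\{x,x+h\in\Sigma\}$, the variable $2\beta^h(c(x))$ differs from the deterministic number $h^{-1/2}(c(x+h)-c(x))$ by an error tending to $0$ in probability.

This variable has a fixed nondegenerate Gaussian law. Hence $P(x,x+h\in\Sigma)\to0$, and $E|\Sigma\cap(\Sigma-h)\cap J|\to0$ for every bounded interval $J$. By continuity of translations in $L^1$, the same expression tends to $E|\Sigma\cap J|$. This proves the claim.

**Identification.** By the Lusin–Novikov theorem, the positive atoms of the measures $\nu_x$ lie on the graphs of countably many Borel functions $c$. So for a.e. $x$ in the range, $L(u,x)$ is a positive continuity point of $b(\cdot,x)$. For $x$ outside the range, $L^n(u,x)=0$ for large $n$. In both cases $b^n(L^n(u,x),x)\to b(L(u,x),x)$.

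Dominated convergence gives $V_u=\int b(L(u,x),x)\,dx$ a.s. By left-continuity, this holds for all $u$ simultaneously.

On any interval where $\langle M\rangle$ is constant, so are $M$ and $L$, and hence $V$. Also $\langle M\rangle_u\ge u-2C^2$. Changing time by the inverse of $\langle M\rangle$ therefore gives a continuous solution of (1.3) on $[0,\infty)$.

Finally, $V$ has bounded total variation, so Tanaka's formula writes $|X_t-r|-L(t,r)$ as a Brownian motion plus a bounded process. This forces $L(\infty,r)=\infty$. ∎

## 4. The equation in the space variable

Fix $r,a\ge0$.

**Lemma 6.** *Equation (1.4), absorbed at $0$, has a pathwise unique strong solution $Y$, which is unique in law. Its supremum over any bounded interval has all moments.*

*Let $\theta_\delta=\inf\{x\ge r:Y_x\le\delta\}$. For $\delta>0$, Borel $f\ge0$, and an interval $J\subset[r,\infty)$ of length $h\le1$,*
$$\Big\|\int_Jf(Y_x,x)\mathbf 1_{x<\theta_\delta}\,dx\Big\|_3\le C_\delta\sqrt h\ \sup_x\int_0^\infty f(\ell,x)\,d\ell.\tag{4.1}$$

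*Proof.* In scalar form the equation is $dY=2\sqrt Y\,d\beta+2b(Y,x)\,dx$. Before $\theta_\delta$, the process $\sqrt Y$ is a Brownian motion with drift $(2b-1)/(2\sqrt Y)$, bounded by some $K=K_\delta$. Girsanov's theorem and $\delta\downarrow0$ give weak existence and uniqueness in law. The moment bound follows from BDG. A scalar solution becomes a solution of (1.4) on an extension of the probability space, by the martingale measure representation theorem [EM].

For pathwise uniqueness we use Le Gall's argument [LG]. Two solutions driven by the same noise satisfy $d\langle Y-Y'\rangle=4|Y-Y'|\,dx$. So $Y-Y'$ has no local time at $0$, and $Y\vee Y'$ is again a solution. It has the same law as $Y$ and $Y'$, whence $Y=Y'$. The Yamada–Watanabe theorem gives strong existence.

For (4.1) we prove a density bound of the type in [QZ]. Let $\xi$ be a Brownian motion with adapted drift bounded by $K$. By Tanaka's formula,
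$$|\xi_{x+s}-c|\ge\sup_{v\le s}\big(\beta'_{x+s}-\beta'_{x+s-v}-Kv\big)$$
for a Brownian motion $\beta'$ of the same filtration. The explicit law of the maximum of drifted Brownian motion gives
$$P(|\xi_{x+s}-c|\le\varepsilon\mid\text{past at }x)\le2\varepsilon\big(K+(2\pi s)^{-1/2}\big).$$
Apply this to $\sqrt Y$, continued after $\theta_\delta$ as a Brownian motion. On $\{x+s<\theta_\delta\}$, the conditional density of $Y_{x+s}$ is then at most $C_\delta s^{-1/2}$ for $s\le1$. Expanding the third power in (4.1) as an ordered integral and conditioning three times proves the bound. ∎

Fix $R>r$. The next lemma replaces a Lipschitz assumption on $b$.

**Lemma 7.** *Let $\mathcal H$ be a σ-field, let $\delta>0$, and let $\eta$ be $\mathcal H$-measurable with $r\le\eta\le\theta_\delta\wedge R$. Let $H,D\ge0$ be continuous processes on $[r,R]$ such that $H$ is $\mathcal H$-measurable, $E\sup D<\infty$, and $H\le Y\le H+D$. Suppose that for each $y$, a.s. on $\{y<\eta\}$,*
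$$E[D_y\mid\mathcal H]\le2E\Big[\int_r^y|\nu_x|\big([H_x,H_x+D_x)\big)dx\ \Big|\ \mathcal H\Big].\tag{4.2}$$
*Then $D=0$ on $[r,\eta)$ a.s.*

*Proof.* Use a regular conditional law of $(Y,D)$ given $\mathcal H$, so that $u(x)=E[D_x\mid\mathcal H]$ is continuous. With $C$ as in (H₀), put
$$m_n(\ell,x)=C+\sum_{j=0}^n2^j|\nu_x|\big([\ell-2^{1-j},\ell+2^{1-j}]\big).$$
Then $\int(m_n-C)\,d\ell\le4C(n+1)$, and
$$|\nu_x|([\ell-\varepsilon,\ell+\varepsilon])\le\varepsilon\, m_n(\ell,x)\qquad\text{for all }\varepsilon\ge2^{-n}.$$
Let $\bar m_n(x)=E[m_n(Y_x,x)\mathbf 1_{x<\theta_\delta}\mid\mathcal H]$.

Take $x<\eta$ and $\varepsilon\ge2u(x)+2^{-n}$. With conditional probability at least $1/2$ we have $D_x\le\varepsilon$, and in that case $[H_x,H_x+\varepsilon]\subset[Y_x-\varepsilon,Y_x+\varepsilon]$. Since $H$ is $\mathcal H$-measurable,
$$|\nu_x|([H_x,H_x+\varepsilon])\le2\varepsilon\,\bar m_n(x).$$
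This holds for all such $\varepsilon$ at once. Substituting $\varepsilon=D_x+2u(x)+2^{-n}$ gives
$$2E\big[|\nu_x|([H_x,H_x+D_x))\mid\mathcal H\big]\le12\,\bar m_n(x)\,(u(x)+2^{-n}).\tag{4.3}$$

Partition $[r,R]$ into intervals of equal length $h\le1$. Call such an interval $J$ *good* if $12\int_J\bar m_n\le n/2$ for infinitely many $n$. By (4.1) and Jensen's inequality, $\|\int_J\bar m_n\|_3\le C'n\sqrt h$. By Markov's inequality and Fatou's lemma, $J$ fails to be good with probability $O(h^{3/2})$. So all the intervals are good with probability $1-O(\sqrt h)$.

Suppose that $J$ is good and that $u$ vanishes to its left. Then that region contributes nothing to (4.2). By (4.3) and Gronwall's lemma, on $J\cap[r,\eta)$,
$$u\le2^{-n}\exp\Big(12\int_J\bar m_n\Big)\le(\sqrt e/2)^n$$
for infinitely many $n$. Thus $u=0$ there. By induction, $u=0$ on $[r,\eta)$ with probability $1-O(\sqrt h)$. Let $h\to0$. ∎

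## 5. The comparison theorem

**Proposition 8.** *Assume* (H₀). *Let $X$ satisfy (1.3) on $[0,\sigma_k]$, and let $W$ be its noise. For $r,a\ge0$, let $Y$ be the solution from Lemma 6 driven by $W$. Let $T\le\sigma_k$ be a stopping time with $L(T,r)\le a$. Then a.s.*
$$L(T,y)\le Y_y\qquad\text{for all }y\ge r,$$
*with equality for all $y\geq r$ on the event $\{L(T,r)=a,\ X_T\le r\}$.*

*Proof.* Fix $R>r\vee k$ and restrict $Y$ to $[r,R]$. All intervals $J$ below lie in $[r,R]$. Put
$$G=\{(\ell,x):r<x\le R,\ \ell\le Y_x\}.$$
Divide $(r,R]$ into $2^n$ equal intervals $I$. Let $c_I$ be the least multiple of $2^{-n}$ strictly greater than $\sup_IY$, and set $G_n=\bigcup_I[0,c_I]\times I$.

Each $G_n$ takes countably many values. The sets $G_n$ decrease, their upper boundaries converge uniformly to $Y$, and $E|G_n\setminus G|\to0$.

### Step 1. The solution uses only the noise below its graph

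We first show:

**(5.1)** *For every possible value $A$ of $G_n$ and every bounded measurable $\varphi$, the variable $\varphi(Y)\mathbf 1_{G_n=A}$ is a.s. a function of $W|_A$.*

Resample $W$ independently off $A$, and let $\tilde Y$ and $\tilde G_n$ be the resulting objects. By pathwise uniqueness, $Y$ and $\tilde Y$ agree until one of them rises above $A$. Hence $\varphi(Y)\mathbf 1_{G_n=A}=\varphi(\tilde Y)\mathbf 1_{\tilde G_n=A}$ a.s. Conditioning on $W$ gives (5.1).

Next, for $\Pi=[0,c)\times J$ with $c\le\infty$, we show that
$$W(G_n\cap\Pi)\longrightarrow\int_JW([0,Y_z\wedge c],dz)\quad\text{in }L^2.\tag{5.2}$$
For deterministic $A$ of finite area, let $\xi_A$ be the Walsh integral of $\mathbf 1_{A\setminus G}$. Change the probability measure by the density $\exp(\lambda\xi_A-\frac12\lambda^2|A\setminus G|)$. This shifts $W$ only outside $G$. So $Y$ still solves (1.4), driven by the recentred noise, and its law is unchanged.

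It follows that, given $Y$, the variable $\xi_A$ is centred Gaussian with variance $|A\setminus G|$. On $\{G_n=A\}$, the difference between the two sides of (5.2) is $\xi_{A\cap\Pi}$. The second moment of this difference is therefore at most $E|G_n\setminus G|$, which proves (5.2).

### Step 2. The noise explored above $Y$ is a martingale in time

Let $(\mathcal G_t)$ be the usual augmentation of $(\mathcal F_t\vee\sigma(Y))$.

Let $f\in L^2(\mathbb H)$ vanish on $A$, and let $g$ be supported in $A$. By Lemma 3, the martingale $E[\mathcal E(g)\mid\mathcal F_t]$ is orthogonal to both
$$W_{t\wedge T}(f)\qquad\text{and}\qquad W_{t\wedge T}(f)^2-\|f\mathbf 1_{K_{t\wedge T}}\|^2.$$
The variables $\mathcal E(g)$ span a dense subspace of $L^2(\sigma(W|_A))$. So both processes are martingales for $\mathcal F_t\vee\sigma(W|_A)$. By (5.1), their products with $\mathbf 1_{G_n=A}$ are $\mathcal G$-martingales.

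Define $Q^n_t(J)=W_{t\wedge T}(J\setminus A)$ on $\{G_n=A\}$. Only heights $\ell\le k$ contribute, since $T\le\sigma_k$. By the preceding paragraph, $Q^n(J)$ is a continuous $\mathcal G$-martingale with bracket $|(J\cap K_{t\wedge T})\setminus G_n|$.

For $m<n$, the set $G_n$ determines $G_m$. The same argument shows that $Q^n(J)-Q^m(J)$ has bracket at most $|G_m\setminus G_n|$. Hence $Q^n(J)$ converges in $L^2$, uniformly in time, to a continuous $\mathcal G$-martingale $Q(J)$. It is additive in $J$, and
$$\langle Q(J)\rangle_t=\int_JD(t,z)\,dz,\qquad D(t,z):=\big(L(t\wedge T,z)-Y_z\big)^+\le k.$$

By BDG and Kolmogorov's criterion, $Q(t,y)=Q_t((r,y])$ has a jointly continuous version with integrable supremum. For a $\mathcal G$-stopping time $\rho\le T$ and $y,y'\in J$, BDG gives
$$\|Q(\rho,y)-Q(\rho,y')\|_4\le C|y-y'|^{1/2}\big\|\sup_JD(\rho,\cdot)\big\|_2^{1/2}.$$
Dyadic chaining then yields
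$$\big\|\operatorname{osc}_JQ(\rho,\cdot)\big\|_4\le C|J|^{1/2}\big\|\sup_JD(\rho,\cdot)\big\|_2^{1/2}.\tag{5.3}$$

Suppose that $t\le T$ and that $D(t,\cdot)>0$ on the closed interval $J$. For large $n$ we have $G_n\cap J\subset K_t$. By the remark after Lemma 3, $Q_t^n(J)=N_t(J)-W(G_n\cap J)$. So (5.2) gives
$$Q_t(J)=N_t(J)-\int_JW([0,Y_z],dz).$$
This holds first for rational times and endpoints, and then for all such $t,J$ by continuity.

Subtracting (1.4) from (3.1), we obtain the following. On each interval where $D(t,\cdot)>0$, the function $D(t,\cdot)-2Q(t,\cdot)$ is Lipschitz, with derivative
$$\psi(t,z)=2\big(b(L(t,z),z)-b(Y_z,z)-\mathbf 1_{z<X_t}\big),\qquad|\psi|\le C.\tag{5.4}$$

### Step 3. The zero set contributes nothing

We claim that
$$D(T,y)=2Q(T,y)+\int_r^y\mathbf 1_{D(T,z)>0}\,\psi(T,z)\,dz.\tag{5.5}$$
Tanaka's formula in $y$ cannot be used, because $L(T,\cdot)$ is not known to be a semimartingale. We argue directly with $\Gamma=D(T,\cdot)-2Q(T,\cdot)$. Note that $\Gamma(r)=0$.

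For a closed interval $J$ of length $h$, put
$$\rho_J=T\wedge\inf\{t:\min_JD(t,\cdot)>0\},\qquad d_J=\max_JD(\rho_J,\cdot).$$
The function $D(\rho_J,\cdot)$ has a zero in $J$. Applying (5.4) between a maximum point and the nearest zero gives
$$d_J\le2\operatorname{osc}_JQ(\rho_J,\cdot)+Ch.$$
By (5.3), $\|d_J\|_4\le C(h\|d_J\|_4)^{1/2}+Ch$. Since $d_J$ is bounded, we can solve this inequality and obtain
$$\|d_J\|_4+\|\operatorname{osc}_JQ(\rho_J,\cdot)\|_4\le Ch.\tag{5.6}$$

Let $Z=\{z:D(T,z)=0\}$. If $J$ meets $Z$, then $\rho_J=T$, because $D$ is nondecreasing in $t$. If $J$ does not meet $Z$, then (5.4) applies on all of $J$. Together with (5.6), this gives
$$\|\Gamma(x+h)-\Gamma(x)\|_2\le Ch.$$
So the dyadic linear interpolations of $\Gamma$ are bounded in $L^2(\Omega;H^1([r,R]))$. By Fatou's lemma and weak compactness, $\Gamma$ is a.s. absolutely continuous.

Off $Z$ we have $\Gamma'=\psi(T,\cdot)$ a.e. It remains to prove that $\Gamma'=0$ a.e. on $Z$.

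Take $J=[x,x+h]$. On $\{x\in Z\}$ we have $\langle Q(J)\rangle_T\le d_J\,|J\setminus Z|$. By (5.6), the Cauchy–Schwarz inequality and Lebesgue's density theorem,
$$h^{-2}E\big[\mathbf 1_{x\in Z}\langle Q(J)\rangle_T\big]\to0\quad\text{as }h\downarrow0,\text{ for a.e. }x.$$
For every $\varepsilon>0$, stopping and Chebyshev's inequality give
$$P\big(|Q_T(J)|>\varepsilon h,\ \langle Q(J)\rangle_T\le\varepsilon^3h^2\big)\le\varepsilon.$$
Hence $h^{-1}Q_T(J)\mathbf 1_{x\in Z}\to0$ in probability for a.e. $x$.

Moreover, $\int_r^{R-h} P(x\in Z,\ x+h\notin Z)\,dx\to0$, by continuity of translations in $L^1$. When $x$ and $x+h$ both lie in $Z$, the increment of $D(T,\cdot)$ between them is zero. Therefore
$$h^{-1}\big(\Gamma(x+h)-\Gamma(x)\big)\mathbf 1_{x\in Z}\to0\quad\text{in }dx\otimes P\text{-measure}.$$
This proves (5.5).

### Step 4. The upper bound

Since $\sigma(Y)\subset\mathcal G_0$, we have $E[Q(T,y)\mid Y]=0$. Where $D(T,z)>0$,
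$$\psi(T,z)\le2|\nu_z|\big([Y_z,Y_z+D(T,z))\big).$$
So (5.5) gives (4.2) with $\mathcal H=\sigma(Y)$, $H=Y$, $D=D(T,\cdot)$ and $\eta=\theta_\delta\wedge R$. Apply Lemma 7 and let $\delta\downarrow0$. We obtain $L(T,\cdot)\le Y$ on $[r,\theta]$, where $\theta=\theta_0\wedge R$.

Suppose now that $\theta<R$. Then $L(T,\theta)=0$, and (3.1) gives
$$\chi_t:=(X_t-\theta)^+=N_t((\theta,R])+\int_\theta^Rb(L(t,z),z)\,dz,\qquad t\le T.\tag{5.7}$$
If $J$ lies strictly to the right of $\theta$, then $G_n\cap J=[0,2^{-n}]\times J$ for large $n$. Hence $Q_t(J)=N_{t\wedge T}(J)$. By continuity,
$$N_{t\wedge T}((\theta,R])=Q(t,R)-Q(t,\theta).$$
This is a $\mathcal G$-martingale, because $\theta$ is $\mathcal G_0$-measurable.

Let $\rho$ be the minimum of $T$ and the first time $\sup_{z\ge\theta}L(t,z)$ reaches $\varepsilon_0$. Up to $\rho$, the last term in (5.7) is at most $\alpha\chi_t^*$. Lemma 4 gives $\chi=0$ on $[0,\rho]$. Thus $L(\rho,\cdot)=0$ on $[\theta,\infty)$, and so $\rho=T$. This proves $L(T,\cdot)\le Y$ on all of $[r,R]$.

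### Step 5. Equality

Let $\Pi=[0,c)\times J$ with $k<c<\infty$. By Step 4, on $\{G_n=A\}$ we have $K_T\cap J\subset A$ up to a null set, so $W_T(\Pi\setminus A)=0$.

By Lemma 3, given $\mathcal F_T$, the variable $(W-W_T)(\Pi\setminus A)$ is centred and independent of $W|_A$. Using (5.1) and summing over $A$, we get $E[W(\Pi\setminus G_n)\mid\mathcal F_T]=0$. The summation is justified because $\Pi\setminus G_n$ takes finitely many values.

Also $E[W(\Pi)\mid\mathcal F_T]=N_T(J)$. Subtract, apply (5.2), and let $c\to\infty$:
$$E\Big[\int_JW([0,Y_z],dz)\ \Big|\ \mathcal F_T\Big]=N_T(J).$$
On the $\mathcal F_T$-measurable event $\Omega_0=\{L(T,r)=a,\ X_T\le r\}$, equations (1.4) and (3.1) now give
$$E[Y_y-L(T,y)\mid\mathcal F_T]=2E\Big[\int_r^y\nu_z\big([L(T,z),Y_z)\big)dz\ \Big|\ \mathcal F_T\Big].$$

Apply Lemma 7 with $\mathcal H=\mathcal F_T$, $H=L(T,\cdot)$ and $D=Y-H$. Take $\eta=R\wedge\inf\{x\ge r:H_x\le\delta\}$ on $\Omega_0$, and $\eta=r$ elsewhere. Since $H\le Y$, we have $\eta\le\theta_\delta$.

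Letting $\delta\downarrow0$ shows that, on $\Omega_0$, $Y=H$ up to the first zero of $H$. At that point $Y$ is absorbed, and afterwards $0\le H\le Y=0$. Since $R$ is arbitrary, the proposition follows. ∎

## 6. Proof of Theorem 2

### Reconstruction under (H₀)

Write $Y^{r,a}$ for the absorbed solution of (1.4) on $[r,\infty)$ when $r\ge0$, and of (1.5) on $(-\infty,r]$ when $r\le0$. With $c$ ranging over the positive rationals, define
$$S(r,a,y)=\begin{cases}Y_y^{r,a},&0\le r\le y\ \text{ or }\ y\le r\le0,\\[2pt]\inf\{c:Y_r^{y,c}>a\},&0\le y<r\ \text{ or }\ r<y\le0,\\[2pt]\inf\{Y_y^{0,c}:c>S(r,a,0)\},&ry<0.\end{cases}$$
This is a function of the noise between levels $r$ and $y$.

Let $X$ satisfy (1.3) on $[0,\sigma_k]$, and put $\tau=\tau_a^r$. We claim that
$$L(\tau,y)=S(r,a,y)\quad\text{a.s. on }\{\tau<\sigma_k\}.\tag{6.1}$$

*First case.* This is Proposition 8, or its reflection, with $T=\tau\wedge\sigma_k$.

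*Second case.* If $c<L(\tau,y)$, then $\tau_c^y<\tau$, so $Y_r^{y,c}=L(\tau_c^y,r)\le a$. If $c>L(\tau,y)$, then $\tau_c^y\wedge\sigma_k>\tau$, so $Y_r^{y,c}\ge L(\tau_c^y\wedge\sigma_k,r)>a$. This gives (6.1).

*Third case.* Put $c_0=S(r,a,0)$, which equals $L(\tau,0)$ by the second case. The same comparisons give
$$\sup_{c<c_0}Y_y^{0,c}\le L(\tau,y)\le\inf_{c>c_0}Y_y^{0,c},$$
where $\sup\emptyset=0$.

For a deterministic $c_0$, the two outer terms agree a.s. This is a statement about the law of $W$, so it can be checked using the solution from Proposition 5. For that solution the two terms are $L(\tau^0_{c_0-},y)$ and $L(\tau^0_{c_0},y)$, with the convention $\tau^0_{0-}=0$. Both equal $Y_y^{0,c_0}$ by Proposition 8.

The random value $S(r,a,0)$ is independent of $(Y_y^{0,c})_c$, since the two use the noise on opposite sides of $0$. So the outer terms also agree for this value, and (6.1) follows.

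On $\{\tau_a^r<\sigma_k\}$, we have $\tau_a^r=\int L(\tau_a^r,y)\,dy$. By (6.1) and continuity in $y$, this equals a fixed measurable function $\Theta(r,a)$ of $W$.

The times $\tau_a^r$ with $r,a$ rational are dense. Indeed, for $s<t$ we have $\int(L(t,x)-L(s,x))\,dx=t-s>0$. By right-continuity in $x$, there are rationals $r,a$ with $L(s,r)<a<L(t,r)$.

The solution from Proposition 5 therefore shows that, for almost every $W$, there is a unique continuous path $\Phi_b(W)$ taking the value $r$ at time $\Theta(r,a)$ for all rational $r,a$. By density,
$$X=\Phi_b(W)\text{ on }[0,\sigma_k]\quad\text{whenever $X$ satisfies (1.3) on }[0,\sigma_k].\tag{6.2}$$

### Parts (a) and (b)

Now assume only (H). A solution for $b$ solves the equation for $b_k$ up to $\sigma_k$. By (6.2), it equals $\Phi_{b_k}(W)$ on $[0,\sigma_k]$.

The same applies to the solution for $b_{k+1}$. So $\Phi_{b_{k+1}}(W)=\Phi_{b_k}(W)$ up to $\sigma_k$, and these paths patch into a path $\Phi_b(W)$ on $[0,\zeta)$.

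Stopped at $\sigma_k$, this path has the law of the stopped solution for $b_k$. It therefore solves (1.3) in its own filtration. Every solution equals $\Phi_b$ of its own noise, which also gives uniqueness in law. This proves (a).

The solutions of (1.4) for the drifts $b_k$ patch in the same way, by pathwise uniqueness. On $\{\tau_a^r<\sigma_k\}$, the profile stays in the region where $b=b_k$. So Proposition 8 and its reflection give (b).

### Part (c)

Measurability follows from (6.1) for $b_k$, by letting $k\to\infty$.

For the equations, first assume (H₀). Let $\tau=\tau_a^r$, let $J$ be the interval between $r$ and $y$, and put $f=\mathbf 1_{K_\tau\cap J}$. By the measurability just proved, $f$ is predictable in the direction away from $r$. Taking expectations in (3.1) at $\tau\wedge t$ and letting $t\to\infty$ gives $EL(\tau,z)\le a+C|z-r|$. Hence $E\|f\|^2<\infty$.

Let $\xi=N_\tau(J)$, and let $\xi'$ be the Walsh integral of $f$. Both have second moment $E\|f\|^2$. For deterministic $g\in L^2(\mathbb H)$,
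$$E[\xi\,\mathcal E(g)]=E\big[\mathcal E(g)\,\langle f,g\rangle_{L^2(\mathbb H)}\big]=E[\xi'\,\mathcal E(g)].$$
The first equality is Girsanov's theorem in time, using Lemma 3. The second is Girsanov's theorem in the space variable.

Thus $\xi'=E[\xi\mid W]$. Equality of the second moments forces $\xi=\xi'$. Now (3.1) gives (1.4) and (1.5), and Theorem 1 identifies the Walsh integrals with the upper integrals.

Under (H), on $\{\tau<\sigma_k\}$ the profile coincides with the profile for $b_k$ driven by the same $W$. Walsh integrals agree a.s. on any event where their integrands agree. Letting $k\to\infty$ proves (c).

### Part (d)

Compare (1.4) and (1.5) with (1.2), and let the endpoints tend to $\pm\infty$. This gives $V_t=\int b(L(t,z),z)\,dz$ at every finite $t=\tau_a^r$ with $r,a$ rational. These times are dense, and both sides are left-continuous in $t$. So (1.3) holds. ∎

### Recovering the theorem of Aïdékon, Hu and Shi

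Let $X=B+\alpha_1\sup X+\alpha_2\inf X$ with $\alpha_1,\alpha_2<1$. For $x>0$ and $\chi=(X-x)^+$, Tanaka's formula gives
$$\chi_t=N_t((x,\infty))+\alpha_1\chi_t^*+\tfrac12L(t,x).$$
By Lemma 4, a.s. $L(t,x)>0$ as soon as $X$ has exceeded $x$. The symmetric statement holds for $x<0$. So the local time is positive at a.e. point of the range, and $X$ solves (1.3) with the drift of Example 1.

Now take the $\mu$-process, for which $b=(1/\mu-1)\mathbf 1_{\{\ell>0,\,x<0\}}$. Equation (1.5) with $r=0$ has drift $2-2/\mu$ until absorption. This is [AHS1, Theorem 1.2(i)].

For $r<0$, the time $\tau_0^r$ is a.s. the hitting time of $r$, and (1.4) with $a=0$ has drift $2/\mu$ on $[r,0]$. This is [AHS1, Theorem 1.2(ii)]. Theorem 1 gives both identities for all parameters simultaneously.

## References

- [AHS1] E. Aïdékon, Y. Hu, Z. Shi, *An infinite-dimensional representation of the Ray–Knight theorems*, arXiv:2012.01761.
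- [AHS2] E. Aïdékon, Y. Hu, Z. Shi, *The stochastic Jacobi flow*, arXiv:2306.12716.
- [AWY] E. Aïdékon, C. Wang, Y. Yu, *Meeting of squared Bessel flow lines and application to the skew Brownian motion*, arXiv:2411.04773.
- [BP] M. Ba, É. Pardoux, *Branching processes with competition and generalized Ray Knight theorem*, arXiv:1304.0710.
- [CD] L. Chaumont, R. A. Doney, *Pathwise uniqueness for perturbed versions of Brownian motion and reflected Brownian motion*, Probab. Theory Related Fields 113 (1999).
- [CJ] N. Champagnat, P.-E. Jabin, *Strong solutions to stochastic differential equations with rough coefficients*, Ann. Probab. 46 (2018).
- [CPY] P. Carmona, F. Petit, M. Yor, *Beta variables as times spent in $[0,\infty[$ by certain perturbed Brownian motions*, J. London Math. Soc. 58 (1998).
- [Da] B. Davis, *Brownian motion and random walk perturbed at extrema*, Probab. Theory Related Fields 113 (1999).
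- [DL] D. A. Dawson, Z. Li, *Stochastic equations, flows and measure-valued processes*, Ann. Probab. 40 (2012).
- [EM] N. El Karoui, S. Méléard, *Martingale measures and stochastic calculus*, Probab. Theory Related Fields 84 (1990).
- [KMMP] E. Kosygina, L. Marêché, T. Mountford, J. Peterson, *Functional limit theorems for self-interacting random walks*, arXiv:2610.28935.
- [LG] J.-F. Le Gall, *Applications du temps local aux équations différentielles stochastiques unidimensionnelles*, Séminaire de Probabilités XVII (1983).
- [LLZ] P.-S. Li, Z. Li, W. Zhang, *Stochastic integral representations for the Ray–Knight theorem of the Lévy forest*, arXiv:2512.06884.
- [LPW] Z. Li, É. Pardoux, A. Wakolbinger, *The height process of a continuous state branching process with interaction*, arXiv:1904.04151.
- [NRW] J. R. Norris, L. C. G. Rogers, D. Williams, *Self-avoiding random walk: a Brownian motion model with local time drift*, Probab. Theory Related Fields 74 (1987).
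- [PaW] É. Pardoux, A. Wakolbinger, *From Brownian motion with a local time drift to Feller's branching diffusion with logistic growth*, arXiv:1305.1207.
- [PeW] M. Perman, W. Werner, *Perturbed Brownian motions*, Probab. Theory Related Fields 108 (1997).
- [QZ] Z. Qian, W. Zheng, *Sharp bounds for transition probability densities of a class of diffusions*, C. R. Math. Acad. Sci. Paris 335 (2002).
- [RS] O. Raimond, B. Schapira, *Excited Brownian motions*, ALEA 8 (2011).
- [RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
- [SS] O. Schramm, S. Sheffield, *A contour line of the continuum Gaussian free field*, Probab. Theory Related Fields 157 (2013).
- [TW] B. Tóth, W. Werner, *The true self-repelling motion*, Probab. Theory Related Fields 111 (1998).
- [Wa] J. B. Walsh, *An introduction to stochastic partial differential equations*, Lecture Notes in Math. 1180, Springer, 1986.
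- [Wg] C. Wang, *An infinite-dimensional representation of Ray–Knight theorems for the Bass–Burdzy flow*, arXiv:2610.13561.
- [Y1] Y. Yu, *Continuous stochastic flows driven by white noise and their duals*, arXiv:2606.12143.
- [Y2] Y. Yu, *The polynomially self-repelling motion*, arXiv:2610.38591.
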